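\documentclass[aps,nofootinbib,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\bh}{\hat{\mathbf b}}
\begin{document}

\title{Bounds for the neutrino magnetic moment from pulsar kicks driven by a resonant conversion front in strange quark matter neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the kick that a Dirac neutrino magnetic moment $\mu_\nu$ gives to a newborn neutron star with a strange quark matter core. We first show that chirality flips in collisions carry away no net momentum from a parity-invariant plasma, for any magnetic field $B$ and to all orders in the electromagnetic and strong couplings. This rules out the mechanism behind the recent estimate $\mu_\nu\sim3.6\times10^{-18}\mu_B$. We then find a mechanism that does produce a kick. Resonant spin precession occurs in a thin layer where the neutrino matter potential vanishes. Lepton diffusion feeds this layer, which advances like a flame and emits right-handed neutrinos with a momentum asymmetry of up to $(6\sqrt3-9)/5\simeq28\%$, independent of $B$ and $\mu_\nu$. For a static, uniform core in a uniform field we derive upper and lower bounds on the kick, which saturates near $2\times10^3$ km s$^{-1}$. In this model, with $B=10^{16}$ G, a kick of 400 km s$^{-1}$ corresponds to $3\times10^{-17}\lesssim\mu_\nu/\mu_B\lesssim2\times10^{-15}$.
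\end{abstract}
\maketitle

\section{Introduction}

Neutron stars (NS) hold matter at densities and magnetic fields that no laboratory can sustain, and their cores may contain deconfined quarks. For some seconds after birth they also trap a degenerate gas of electron neutrinos. This makes them sensitive to very small departures of neutrino properties from the standard model (SM).

Young pulsars move at about 400 km s$^{-1}$ on average~\cite{Hobbs}. Explanations of these kicks include asymmetric mass ejection, electromagnetic recoil and anisotropic neutrino emission~\cite{Lai}. Weak processes in magnetized quark matter do create neutrinos anisotropically~\cite{Sagert,Gyory}, but rescattering erases the anisotropy in equilibrium~\cite{KSV}. A sterile state avoids this obstacle because it escapes without scattering.

A Dirac magnetic moment $\mu_\nu$ converts left-handed neutrinos into such states. The rate of this chirality flip in a plasma is well studied~\cite{ADT,Elmfors,KM}, and the latest analysis of SN 1987A gives $\mu_\nu\lesssim4.8\times10^{-13}\mu_B$~\cite{Fiorillo}, with $\mu_B$ the Bohr magneton. In Refs.~\cite{Ayala21,Ayala24} the flip was proposed as the origin of kicks in stars with a strange quark matter (SQM) core. This led first to $\mu_\nu\ge4.7\times10^{-15}\mu_B$ and then to the estimate $\mu_\nu\sim3.6\times10^{-18}\mu_B$. In both works the emission asymmetry was identified with the electron spin polarization rather than derived from the flip rate. The second estimate also conflicts with momentum conservation. A star of $1.4M_\odot$ must radiate at least $3.3\times10^{51}$ erg to recoil at 400 km s$^{-1}$, while Ref.~\cite{Ayala24} assigns about $10^{34}$ erg to right-handed neutrinos.

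The magnetic moment also causes coherent spin precession, which is resonant where the matter potential vanishes~\cite{Voloshin}. Kicks from the field-induced displacement of a resonance surface were proposed in Refs.~\cite{KS,ALS,Nardi}. Their asymmetry is proportional to the small polarization of the medium (see also Ref.~\cite{JR}). For keV sterile neutrinos, Ref.~\cite{Fuller} noted that conversion can drive the potential to zero, and Ref.~\cite{Kishimoto} followed the feedback in a mass element without diffusion, obtaining large kicks at $10^{17}$ G.

In this work we derive the asymmetry for both kinds of chirality flip. For collisions it vanishes. For resonant precession, feedback and lepton diffusion together produce an asymmetry that does not contain the polarization as a small factor. The structure of the resonant layer is that of the thin flames of Zeldovich and Frank-Kamenetskii~\cite{ZFK,CLW}, whose method we borrow. To our knowledge, the vanishing of the collisional kick, the recoil of this layer and the resulting bounds are new. We set $\hbar=c=1$.

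\section{Production Rate of Right-Handed Neutrinos}

We consider massless neutrinos with the interaction $-\frac12\mu_\nu\bar\nu\sigma^{\alpha\beta}\nu F_{\alpha\beta}$, and work to order $\mu_\nu^2$. The electromagnetic field is the sum of a uniform background $\mathbf B=B\bh$ and a fluctuation $A_\alpha$. The two parts contribute separately to the rate.

The fluctuation gives the collisional flip $\nu_L(P')\to\nu_R(P)$ used in Refs.~\cite{Ayala21,Ayala24}. Here the weak potential, of order 10 eV, is negligible against the MeV momentum transfers. The spinors then obey $\bar u_R\slashed P=\slashed P'u_L=0$, and the Gordon identity reads
\begin{equation}
\bar u_R\,i\sigma^{\alpha\beta}(P-P')_\beta\,u_L=-Q^\alpha\,\bar u_Ru_L,
\label{gordon}
\end{equation}
where $Q=P+P'$ and $|\bar u_Ru_L|^2=2P\cdot P'$. Summing over the states of the medium, the production rate per right-handed mode is
\begin{equation}
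\Gamma_c(\mathbf p)=\frac{\mu_\nu^2}{2p}\int\!\frac{d^3p'}{(2\pi)^3p'}\,f(\mathbf p')\,P\!\cdot\!P'\;Q^\alpha Q^\beta W_{\alpha\beta}(K).
\label{coll}
\end{equation}
Here $K=P'-P$, $f$ is the left-handed occupation number, and
\begin{equation}
W_{\alpha\beta}(K)=\int d^4x\,e^{iK\cdot x}\langle A_\alpha(x)A_\beta(0)\rangle
\end{equation}
is the exact correlator in the magnetized medium. The contraction $Q^\alpha Q^\beta W_{\alpha\beta}$ is non-negative, and it is gauge invariant because $Q\cdot K=0$.

Equation~\eqref{coll} contains no reference to the neutrino helicity. In particular, the antisymmetric (Hall) part of $W_{\alpha\beta}$ drops out. Now assume that the state of the quarks, electrons and gauge fields is homogeneous and invariant under space inversion. Since $\mathbf B$ is an axial vector, this holds in equilibrium for any $B$, unless there is a chiral imbalance or parity is spontaneously broken. Denoting reversal of the spatial components by a tilde, we have
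\begin{equation}
\tilde Q^\alpha\tilde Q^\beta W_{\alpha\beta}(\tilde K)=Q^\alpha Q^\beta W_{\alpha\beta}(K).
\end{equation}
For $f(-\mathbf p')=f(\mathbf p')$, the substitution $\mathbf p'\to-\mathbf p'$ therefore gives
\begin{equation}
\Gamma_c(-\mathbf p)=\Gamma_c(\mathbf p),\qquad
\int d^3p\;\mathbf p\,\Gamma_c(\mathbf p)=0.
\label{nogo}
\end{equation}
The same argument applies to antineutrinos and, with $P'\to-P'$, to plasmon decay.

No expansion in $B$, or in the electromagnetic or strong coupling, has been made. The result is also stable. If the odd part of $f$ is at most a fraction $\eta$ of its even part, positivity of the kernel gives the same bound for $\Gamma_c$. The radiated momentum is then at most $\eta$ times the radiated energy. For trapped neutrinos, $\eta$ is of the order of the mean free path divided by the core radius, about $10^{-6}$. The electron polarization enters only through $W_{\alpha\beta}$ and produces no kick. Unlike the no-go theorem of Ref.~\cite{KSV}, Eq.~\eqref{nogo} does not rely on detailed balance between $\nu_L$ and $\nu_R$.

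We turn to the background field, for which the weak potential is essential. A left-handed electron neutrino moving at an angle $\theta$ to $\mathbf B$ has the potential~\cite{NR,Nunokawa}
\begin{align}
V&=V_0+w\cos\theta,\label{pot}\\
V_0&=\frac{G_Fn_B}{\sqrt2}\,(3Y_e+4Y_\nu-1),\label{V0}
\end{align}
where $n_B$ is the baryon density and $Y_i=n_i/n_B$ are net number fractions. Equation~\eqref{V0} holds in SQM as in nuclear matter. Indeed, charge neutrality gives $n_u=n_B+n_e$, so that the neutral-current weight of quarks and electrons is $(n_u-n_d-n_s-n_e)/2=(n_e-n_B)/2$.

The anisotropic term is $w\bh=\sqrt2G_F\sum_fg_A^f\mathbf s_f$, with $g_A^f=1/2$ for $u,e$ and $-1/2$ for $d,s$. A free massless fermion with charge $q_fe$, $N_f$ colors and chemical potential $\mu_f$ has spin density $\mathbf s_f=N_fq_fe\mathbf B\mu_f/2\pi^2$~\cite{MZ}. With $\mu_s=\mu_d$,
\begin{equation}
w=\sqrt2G_F\,\frac{eB}{2\pi^2}\left(\mu_u+\mu_d-\frac{\mu_e}{2}\right)>0.
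\label{w}
\end{equation}

The field mixes the two helicities with matrix element $\mu_\nu B\sin\theta$. When the collisional width is small compared with $w$, the golden rule gives
\begin{equation}
\Gamma_r(\mathbf p)=2\pi\mu_\nu^2B^2\sin^2\!\theta\;\delta(V_0+w\cos\theta)\,f(p).
\label{res}
\end{equation}
Neutrinos of all energies are emitted on the cone
\begin{equation}
\cos\theta=-\zeta,\qquad\zeta\equiv V_0/w,
\end{equation}
which exists for $|\zeta|<1$. Antineutrinos have the potential $-V$ and share this cone. Integrating over momenta, the lepton number and momentum radiated per unit volume and time are
\begin{equation}
S=\frac{\pi\mu_\nu^2B^2n_\nu}{w}\,(1-\zeta^2),\qquad
\mathbf F=-\zeta\,\bar E\,S\,\bh
\label{source}
\end{equation}
for $|\zeta|<1$, and zero otherwise. Here $\bar E$ is the energy density of $\nu_e$ and $\bar\nu_e$ divided by $n_\nu$.

This resonance cannot be avoided in a lepton-rich core. For massless, degenerate SQM, $\beta$ equilibrium requires
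\begin{equation}
(6Y_\nu)^{1/3}=(3Y_e)^{1/3}+(1+Y_e)^{1/3}-(1-\tfrac12Y_e)^{1/3}.
\label{beta}
\end{equation}
The combination $3Y_e+4Y_\nu-1$ is $0.37$ at the natal lepton fraction $Y_L=Y_e+Y_\nu=0.4$, and it tends to $-1$ as the leptons leave. It vanishes at
\begin{equation}
Y_e=0.1753,\quad Y_\nu=0.1185,\quad Y_L=Y_*=0.2938.
\label{Ystar}
\end{equation}
At this point Eq.~\eqref{beta} gives $dY_\nu/dY_e=0.80$. In terms of the lepton density $n=Y_Ln_B$, we thus have, near $n_*=Y_*n_B$,
\begin{equation}
V_0=a\,(n-n_*),\qquad a=1.72\,\sqrt2G_F.
\end{equation}

\section{Pulsar Kick Velocity}

The force in Eq.~\eqref{source} is odd in $\zeta$. If the lepton profile is prescribed and smooth, the two halves of the resonant layer cancel at leading order. The emission, however, changes the profile. We describe this by
\begin{equation}
\partial_tn=\nabla\cdot(D\nabla n)-S(n),
\label{diff}
\end{equation}
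with diffusion coefficient $D$ and initial density $n_0>n_*$.

The sink acts only for $|n-n_*|<w/a$. The resonant layer is therefore thin when
\begin{equation}
\epsilon\equiv\frac{w}{a(n_0-n_*)}\ll1,
\end{equation}
and we work at leading order in $\epsilon$. Let $z$ be the normal coordinate, increasing toward the lepton-rich side, and let $J=D\,\partial_zn$ be the magnitude of the flux. Inside the layer, the time derivative and the curvature terms are smaller than $D\,\partial_z^2n$ by a factor of order $\epsilon$. Hence $dJ=S\,dz$, or $J\,dJ=DS\,dn$. Integration gives
\begin{align}
J^2(\zeta)&=J_-^2+J_*^2\,G(\zeta),\label{profile}\\
G(\zeta)&=\frac34\int_{-1}^\zeta(1-s^2)\,ds=\frac{(1+\zeta)^2(2-\zeta)}{4},
\end{align}
where $J_\pm=J(\pm1)$ are the fluxes entering and leaving the layer, and
\begin{equation}
J_+^2-J_-^2=J_*^2\equiv\frac{8\pi}{3}\,\frac{Dn_\nu\mu_\nu^2B^2}{a}.
\label{jump}
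\end{equation}
This is the jump condition of flame theory~\cite{ZFK,CLW}. Notice that $w$ has cancelled.

The lepton number emitted per unit area and time in the interval $d\zeta$ is $dJ$. The momentum emitted is therefore $\bar E\,\Pi\,\bh$, with $\Pi=-\int\zeta\,dJ$. Integrating by parts,
\begin{equation}
\Pi(J_+,J_-)=\int_{-1}^1\!d\zeta\sqrt{GJ_+^2+(1-G)J_-^2}-J_+-J_-.
\label{Pi}
\end{equation}
Since $G(-\zeta)=1-G(\zeta)$ and the square root is concave, $\Pi>0$ whenever $J_+\ne J_-$. The reason is simple. The sink reduces the flux, so the profile is flatter on the lepton-poor side. That half of the layer is thicker and radiates more, and it radiates into the hemisphere around $+\bh$. The direction of the recoil does not depend on the orientation of the layer.

When the layer absorbs the whole incoming flux, $J_-=0$ and $\Pi=\mathcal AJ_+$, where
\begin{equation}
\mathcal A=\int_{-1}^1\!\sqrt G\,d\zeta-1=\frac{6\sqrt3-9}{5}\simeq0.278.
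\label{A}
\end{equation}
This is the ratio of radiated momentum to radiated energy. It contains no property of the neutrino or of the medium.

The thin-layer reduction can be checked on the plane traveling wave of Eq.~\eqref{diff} at finite $\epsilon$. A wave of speed $u$, which leaves matter at $\zeta=-1$ behind it, satisfies $J\,dJ/dn+uJ=DS$. Ahead of the layer this gives $J_+=u(n_0-n_*)(1-\epsilon)$, and inside it
\begin{equation}
J^2=J_*^2G-\frac{2uw}{a}\int_{-1}^\zeta J\,d\zeta'.
\end{equation}
Thus $J\le J_*\sqrt G$ and $uw/a\le\epsilon J_*/(1-\epsilon)$. Because $G$ increases and $1+\zeta\le2\sqrt G$, the integral is at most $2J_*G$. It follows that
\begin{equation}
1-\frac{4\epsilon}{1-\epsilon}\le\frac{J^2}{J_*^2G}\le1.
\end{equation}
The emission is now $S\,dz=dJ+u\,dn$, and its second term is uniform in $\zeta$ and carries no momentum. Equation~\eqref{A} is therefore recovered with an error of order $\epsilon$. To the same accuracy the front advances at the speed
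\begin{equation}
U=\frac{J_*}{n_0-n_*},
\end{equation}
which is linear in $\mu_\nu B$.

We need three properties of $\Pi$. First, the square root in Eq.~\eqref{Pi} is a norm of the vector $(J_+,J_-)$, so $\Pi$ is homogeneous and subadditive. Second, $\Pi(J,J)=0$. Subadditivity, and dropping $J_-$ under the root, then give the two sides of
\begin{equation}
\mathcal AJ_+-J_-\le\Pi\le\mathcal A\,(J_+-J_-).
\label{lin}
\end{equation}
Third, with $\Sigma=J_++J_-$ and $\Delta=J_+-J_-$,
\begin{equation}
\Pi\ge\frac{18}{35}\left(\sqrt{\Sigma^2+\Delta^2}-\Sigma\right).
\label{quad}
\end{equation}
To prove this, put $X=J(\zeta)+J(-\zeta)$, $Z=J(\zeta)-J(-\zeta)$ and $H=2G-1=(3\zeta-\zeta^3)/2$. Equation~\eqref{profile} gives $X^2+Z^2=\Sigma^2+\Delta^2$ and $XZ=\Sigma\Delta H$. Concavity gives $X\ge\Sigma$, so $Z^2\le\Delta^2H^2$ and
\begin{align}
X&\ge\sqrt{\Sigma^2+(1-H^2)\Delta^2}\nonumber\\
&\ge\Sigma+(1-H^2)\left(\sqrt{\Sigma^2+\Delta^2}-\Sigma\right).
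\end{align}
Since $\Pi=\int_0^1(X-\Sigma)\,d\zeta$ and $\int_0^1(1-H^2)\,d\zeta=18/35$, Eq.~\eqref{quad} follows.

Consider now a core in which $\bh$ and $\bar E$ are the same everywhere on the front, and whose surface has $n<n_*$. Let $N=\int(n_0-n_*)\,d^3r$ be its initial lepton excess. The region $n>n_*$ is bounded by the front and eventually disappears, so
\begin{equation}
\int dt\oint dA\,J_+=N,\qquad\int dt\oint dA\,J_-=(1-\phi)N.
\end{equation}
The second relation defines $\phi$, the fraction of the excess converted to right-handed neutrinos. A star of mass $M_{NS}$ recoils along $-\bh$ with speed
\begin{equation}
v=\frac{\bar E}{M_{NS}}\int dt\oint dA\;\Pi(J_+,J_-).
\end{equation}
Minkowski's integral inequality bounds the integral from below by $N\,\Pi(1,1-\phi)$, and Eq.~\eqref{lin} bounds it from above. We obtain
\begin{equation}
\frac{\Pi(1,1-\phi)}{\mathcal A}\le\frac{v}{v_\infty}\le\phi,\qquad
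v_\infty=\frac{6\sqrt3-9}{5}\,\frac{\bar EN}{M_{NS}}.
\label{main}
\end{equation}
These inequalities hold for any shape and history of the front. They coincide at $\phi=1$, where the kick is fixed by the lepton excess alone.

\section{Bounds for the Neutrino Magnetic Moment}

It remains to relate $\phi$ to $\mu_\nu$. We take a static sphere of radius $R$, with uniform $n_B$, $D$ and $\mathbf B$, and with $n=0$ on its surface. The sink is then spherically symmetric, so it induces no anisotropy in the left-handed emission at this order. Define
\begin{gather}
x=\frac rR,\qquad\tau=\frac{Dt}{R^2},\qquad y=\frac{n-n_*}{n_0-n_*},\nonumber\\
\beta=\frac{n_0}{n_0-n_*},\qquad\Lambda=\frac{UR}{D}.
\end{gather}
Initially $y=1$, and $y=1-\beta$ at $x=1$. The front $x_f(\tau)$ is the zero of $y$. With $g_\pm$ the magnitudes of the slopes on its inner and outer sides, the thin-layer problem is
\begin{gather}
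\partial_\tau y=\nabla^2y-\sigma,\qquad\sigma=(g_+-g_-)\,\delta(x-x_f),\nonumber\\
g_+^2-g_-^2=\Lambda^2.
\label{fb}
\end{gather}
Denoting the average over the ball by $\langle\cdot\rangle$, we have $\phi=\int\langle\sigma\rangle\,d\tau$.

Let $y_0=1-\beta\Theta$ be the solution without the sink. The maximum principle gives $y\le y_0$ and
\begin{equation}
\erfc\frac{1-x}{2\sqrt\tau}\le\Theta\le\frac1x\erfc\frac{1-x}{2\sqrt\tau}.
\label{Theta}
\end{equation}
The first inequality compares the ball with a half-space that contains it. The second holds because $x\Theta$ solves the one-dimensional diffusion equation and vanishes at $x=0$.

For an upper bound on $\phi$, define $\xi_*$ by $\erfc\xi_*=1/\beta$. Since $y\le y_0$, Eq.~\eqref{Theta} implies $x_f\le1-2\xi_*\sqrt\tau$. The jump condition implies $g_+-g_-\le\Lambda$. Therefore
\begin{equation}
\phi\le3\Lambda\int_0^{1/4\xi_*^2}(1-2\xi_*\sqrt\tau)^2\,d\tau=\frac{\Lambda}{8\xi_*^2}.
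\label{up}
\end{equation}

For a lower bound we first show that the front moves fast enough. Put $k=4\Lambda/5$, $z_0=(\ln5)/k$ and $\bar x(\tau)=1+z_0-k\tau$. For $x<\bar x$ consider
\begin{equation}
\bar y=\tfrac54\left[1-e^{k(x-\bar x)}\right].
\end{equation}
This function satisfies $\bar y\ge1$ at $\tau=0$ and $\partial_\tau\bar y-\nabla^2\bar y\ge0$. Hence $y\le\bar y$ inside the front for as long as $x_f<\bar x$. The slope of $\bar y$ at $\bar x$ has magnitude $\Lambda$, so a first contact $x_f=\bar x$ would require $g_+\le\Lambda$. This contradicts Eq.~\eqref{fb}, because $g_->0$ by Hopf's lemma. We conclude that $y\le0$ on the curve $x=\bar x(\tau)$.

Next, the difference $d=y_0-y\ge0$ obeys $\partial_\tau d=\nabla^2d+\sigma$ and vanishes initially and on the surface. The weight $h=\min\{1,e^{-k(x-\bar x)}\}$ satisfies
\begin{equation}
\partial_\tau h+\nabla^2h\le-k\,\delta(x-\bar x).
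\end{equation}
Multiply the equation for $d$ by $h$ and integrate by parts. The surface term is non-positive, and $h\le1$, so
\begin{equation}
\partial_\tau\langle hd\rangle\le\langle\sigma\rangle-3k\bar x^2\,d(\bar x,\tau),
\end{equation}
where the last term is absent while $\bar x>1$. Integrate until $\bar x=0$, and use $d\ge\max\{y_0,0\}$ on the curve. This yields
\begin{equation}
\phi\ge3\int_0^1dx\,x^2\max\left\{y_0\!\left(x,\frac{1-x+z_0}{k}\right),0\right\}.
\end{equation}

For $1-x>z_0$, the argument of the error function in Eq.~\eqref{Theta} is at least $\xi=\frac12\sqrt{k(1-x-z_0)}$ on this curve. We keep only the region $\xi\ge0.8$, that is, $1-x\ge z_1=(\ln5+2.56)/k$. Then
\begin{equation}
\phi\ge1-3z_1-\frac{24\beta}{k}\int_{0.8}^\infty\xi\erfc\xi\,d\xi,
\end{equation}
which is trivially true if $z_1>1$. The integral equals $0.4\,e^{-0.64}/\sqrt\pi-0.07\erfc0.8=0.1009$, so
\begin{equation}
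\phi\ge1-\frac{15.7+3.03\,\beta}{\Lambda}.
\label{low}
\end{equation}
For $Y_L=0.4$ we have $\beta=3.77$ and $\xi_*=0.788$. Equations~\eqref{up} and \eqref{low} become
\begin{equation}
1-\frac{28}{\Lambda}\le\phi\le0.202\,\Lambda.
\label{phi}
\end{equation}
Together with Eqs.~\eqref{lin} and \eqref{main}, this shows that $v\to v_\infty$ for large $\Lambda$, with a deficit of at most order $1/\Lambda$.

For the numerical values we use the star of Ref.~\cite{Ayala24}, with $M_{NS}=1.4M_\odot$, $R=10$ km and a neutrino mean free path $\lambda=1$ cm. We take it to be all SQM, so that $n_B=0.40$ fm$^{-3}$, and use the degenerate limit. At the resonance the chemical potentials of $u$, $d$, $e$ and $\nu_e$ are 329, 302, 252 and 278 MeV. With $B_{16}=B/10^{16}$ G, this gives
\begin{gather}
\bar E=209\ \text{MeV},\qquad N=1.8\times10^{56},\nonumber\\
w=0.025\,B_{16}\ \text{eV},\qquad\epsilon=2.7\times10^{-3}B_{16}.
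\end{gather}
The energy radiated in right-handed neutrinos is $6\times10^{52}\,\phi$ erg, and the saturated kick is
\begin{equation}
v_\infty\simeq2.0\times10^3\ \text{km s}^{-1}.
\label{vinf}
\end{equation}
For a hybrid star, $v_\infty$ is reduced in proportion to the number of baryons swept by the front.

Only neutrinos transport lepton number, so $D=(\lambda/3)\,dn_\nu/dn=4.4\times10^9$ cm$^2$ s$^{-1}$, evaluated at the resonance. The diffusion time $R^2/\pi^2D$ is 23 s. Equation~\eqref{jump} then gives
\begin{equation}
\Lambda=3.4\,B_{16}\left(\frac{\mu_\nu}{10^{-16}\mu_B}\right)\left(\frac{1\ \text{cm}}{\lambda}\right)^{1/2}.
\end{equation}

A kick of 400 km s$^{-1}$ corresponds to $v/v_\infty=0.20$. By the upper bounds in Eqs.~\eqref{main} and \eqref{phi}, it cannot be reached for $\Lambda$ below about 1.0. By Eqs.~\eqref{quad} and \eqref{main}, it is exceeded once $\phi\ge0.575$, which Eq.~\eqref{phi} guarantees for $\Lambda\ge66$. Any magnetic moment that produces this kick in the model therefore satisfies
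\begin{equation}
3\times10^{-17}\lesssim\frac{\mu_\nu}{\mu_B}\,B_{16}\left(\frac{1\ \text{cm}}{\lambda}\right)^{1/2}\lesssim2\times10^{-15}.
\label{window}
\end{equation}
For $B_{16}=1$ the upper end lies more than two orders of magnitude below the SN 1987A limit~\cite{Fiorillo}. It is also below the naturalness bound for Dirac neutrinos, about $10^{-14}\mu_B$~\cite{Bell}. The lower end is well above the SM value $3.2\times10^{-19}(m_\nu/\text{eV})\,\mu_B$~\cite{FS}.

We finally estimate the neglected effects at $B_{16}=1$ and $\Lambda=66$, the most demanding point of this range. These are consistency estimates and are not part of the inequalities above.

The layer has a thickness $2\epsilon R/\Lambda\simeq80$ cm, which is much larger than $\lambda$, as diffusion and local equilibrium require. The collisional width is $1/\lambda\simeq8\times10^{-4}\,w$. Its Lorentzian wings act as a small outgoing flux and change the asymmetry at order $(w\lambda)^{-1/2}$, a few percent. The energy dependence of the potential due to the $W$ and $Z$ propagators~\cite{NR} is about $10^{-2}\,w$. The conversion probability per crossing is of order $J_*/n_\nu\sim10^{-5}$, so the golden rule applies and reconversion on the far side of the front is negligible. The recoil stress $\mathcal A\bar EJ_*$ is less than one percent of the magnetic tension.

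Coupled heat and lepton diffusion would not change the form of Eq.~\eqref{Pi}. The transport coefficients are constant across a thin layer, so one still has $\partial_z^2V_0=\kappa S$ with a constant $\kappa$. Provided that $\kappa>0$, the derivation goes through with $J=\partial_zV_0/\kappa$. The global bounds, in contrast, rely on Eq.~\eqref{diff}.

\section{Summary and Conclusions}

We have derived the kick due to a neutrino magnetic moment from the angular dependence of the chirality flip rate. Collisional flips in a parity-invariant plasma give no kick, Eq.~\eqref{nogo}, however strong the field. The values of $\mu_\nu$ inferred from that process in Refs.~\cite{Ayala21,Ayala24} therefore do not follow.

Resonant precession does give a kick. The resonant layer becomes a conversion front whose emission asymmetry reaches $(6\sqrt3-9)/5$. At $10^{16}$ G this is a hundred times the fractional anisotropy $\epsilon$ of the potential, which sets the size of the effect for a fixed profile. The kick obeys the two-sided bounds of Eqs.~\eqref{main} and \eqref{phi}, lies along the field, and saturates at a value independent of $\mu_\nu$ and $B$. Quark matter enters only through the values of $n_*$, $\bar E$, $D$, $a$ and $w$, so the same analysis applies to a nucleonic core that starts with $V_0>0$.

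Equation~\eqref{window} is not a measurement of $\mu_\nu$. It is derived at leading order in the layer thickness, for a static core in flat spacetime, and it assumes an ordered interior field at birth that is far stronger than the surface field of ordinary pulsars. It also attributes the whole kick to this mechanism. Gravitational redshift and thermal corrections should change $v_\infty$ by tens of percent. A tangled field would reduce the kick through the average of $\bh$, and we have not studied whether convection disrupts the front. Equations~\eqref{jump} and \eqref{Pi} are local, and they can be used as interface conditions in proto-NS simulations that address these questions without resolving the layer.

\end{document}
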